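\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\f}{\mathfrak}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\square$\vspace{3mm}}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1} }

\title{\Large\bf Locally symmetric hyper-Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all irreducible Riemannian symmetric spaces on which an orthogonal
hypercomplex structure exists locally. Up to duality, they are the spheres
$S^{4n}$, the quaternionic Grassmannians, the Cayley plane, $SU(2k+1)$ and
$SU(8k+2)/Sp(4k+1)$. This extends Alexandrov's theorem on locally symmetric
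hyper-Hermitian quaternionic K\"ahler manifolds: neither the quaternionic
K\"ahler condition nor compatibility with a parallel quaternionic structure is
assumed. We also show that local symmetry can be replaced in his theorem by the
assumption that the curvature tensor has constant length.
\end{abstract}

\section{Introduction}

A {\it hyper-Hermitian structure} on a Riemannian manifold is a triple
$(I_1,I_2,I_3)$ of integrable orthogonal complex structures satisfying the
quaternionic identities. If the manifold is quaternionic K\"ahler with non-zero
scalar curvature and the triple spans its quaternionic structure, it is called
{\it hyper-Hermitian quaternionic K\"ahler (hHqK)}. Answering a question of
Alekseevsky and Marchiafava, Alexandrov \cite[Theorem 4.1]{A} proved that a
locally symmetric hHqK manifold is locally homothetic to $\HH P^n$ or $\HH H^n$
and has closed Lee form. In dimension four this also follows from the work of
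Eastwood and Tod \cite{ET}.

Other symmetric spaces carry hyper-Hermitian structures as well. The spheres
$S^{4n}$ do so locally, being conformally flat. Left-invariant structures on
$SU(2k+1)$ were found by Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV} and
by Joyce \cite{J}, and no other compact simple group has a left-invariant
hypercomplex structure \cite{DT}. Non-compact examples of rank one occur among
the solvable groups of Barberis and Dotti \cite{BD}. There are strong
obstructions to global complex and almost complex structures on compact inner
symmetric spaces \cite{BMGR,GMS}, but these do not apply to open subsets.

We consider two problems, each obtained by dropping hypotheses from Alexandrov's
theorem.

{\bf A.} Which irreducible symmetric spaces are locally hyper-Hermitian?

{\bf B.} Which hHqK manifolds have a curvature tensor of constant length?

Problem {\bf A} is solved in Theorem~\ref{main}. The answer consists of five
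families and their duals, and on all the non-compact members the structure
exists globally. In particular, a locally symmetric quaternionic K\"ahler
manifold of non-zero scalar curvature with {\it any} hyper-Hermitian structure
is locally $\HH P^n$ or $\HH H^n$. We do not treat reducible spaces, where the
answer cannot be read off from the factors (Remark~1).

The proof in \cite{A} differentiates an equation for the Lee form, which is
derived from the compatibility with the quaternionic structure. We proceed
differently. The examples are constructed in Section~\ref{examples}, and the
remaining non-inner spaces are excluded at a single point in
Section~\ref{outer}. For inner spaces we use the twistor spaces of Burstall and
Rawnsley \cite{BR}. The main step is Proposition~\ref{ext}: a local
hyper-Hermitian structure is algebraic and extends to the complement of a set of
codimension at least three. In the compact case this gives an obstruction in
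$\pi_2$. In the non-compact case it allows us to degenerate the structure to one
which is invariant under the Iwasawa group.

Problem {\bf B} is solved in Theorem~\ref{norm}: again only $\HH P^n$ and
$\HH H^n$ occur. This covers all locally homogeneous hHqK manifolds.

\section{Algebraic preliminaries}\label{prelim}

In Sections~\ref{prelim}--\ref{inner}, $M=G/K$ is a simply connected irreducible
symmetric space of compact or non-compact type, with Cartan decomposition
$\f g=\f k\oplus\f m$ and Killing form $B$. We take $G$ to be a connected real
form of the simply connected complex group $G^\C$, so that $K$ is compact and
connected. The space is {\it inner} if $G$ and $K$ have the same rank. The
structure theory and the tables we use can be found in \cite{He}.

Recall that an orthogonal almost complex structure on a Riemannian manifold is
integrable if and only if $\nabla_X$ preserves $T^{0,1}$ for every $X\in
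T^{0,1}$. Let $s$ be a local section of $G\to M$ and write
$s^{-1}ds=\omega+\theta$, with $\omega$ in $\f k$ and $\theta$ in $\f m$. Then
$\theta$ identifies the tangent spaces with $\f m$ and $\omega$ is the
Levi-Civita connection form. Hence a constant orthogonal complex structure $J$
on $\f m$, with $(-i)$-eigenspace $P\subset\f m^\C$, defines an integrable
structure if and only if
\begin{equation}\label{crit}
\theta(X)\in P\quad\Longrightarrow\quad[\omega(X),P]\subset P .
\end{equation}

For any integrable orthogonal complex structure, $R(X,Y)$ preserves $T^{0,1}$
when $X,Y\in T^{0,1}$. So its value at each point satisfies
$$[[P,P],P]\subset P.$$
We call an orthogonal complex structure on $\f m$ with this property {\it
admissible}, and put $\f k_P=\{A\in\f k^\C:[A,P]\subset P\}$. The next two lemmas
are essentially contained in \cite{BR}.

\begin{lem}\label{borel}
If $J$ is admissible, then $\f k_P$ contains a Borel subalgebra of $\f k^\C$, and
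$J$ commutes with a maximal torus $T$ of $K$.
\end{lem}

\pf Since $P$ is maximal isotropic, $\f k_P$ is the orthogonal complement of
$[P,P]$ in $\f k^\C$. The space $\f l=P+[P,P]$ is a subalgebra on which $B$
vanishes, so it is solvable by Cartan's criterion. Thus $[P,P]$ is a subalgebra
consisting of nilpotent elements, and it lies in $[\f b,\f b]$ for some Borel
subalgebra $\f b$ of $\f k^\C$. Hence $\f b\subset\f k_P$. The maximal torus with
Lie algebra $\f b\cap\f k$ preserves both $P$ and $\bar P$. \qed

Let $\f m_0$ be the subspace of $\f m$ fixed by $T$. The non-zero weights of $T$
on $\f m^\C$ have multiplicity one. Therefore
\begin{equation}\label{split}
P=P_0\oplus P_1,
\end{equation}
where $P_0\subset\f m_0^\C$ and $P_1$ is a sum of weight spaces, one from each
pair of opposite non-zero weights.

If $M$ is inner, then $\f m_0=0$, so the admissible structures form finitely
many $K$-orbits. In this case a root is called {\it non-compact} if its root
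space lies in $\f m^\C$.

\begin{lem}\label{parab}
Let $M$ be inner and $J$ admissible. Then $\f q=P+\f k_P$ is a parabolic
subalgebra of $\f g^\C$. Its Levi factor is $\f q\cap\bar{\f q}=\f h^\C$, where
$\f h$ is the centralizer of $J$ in $\f k$. For a Borel subalgebra of $\f q$
containing $\f t$, the simple roots which are not roots of $\f h$ are
non-compact.
\end{lem}

\pf The subalgebra $\f l$ is a sum of root spaces, no two of them opposite, so
its roots lie in a positive system. Hence the subalgebra $\f q=\f l^\perp$ is
parabolic with nilradical $\f l$. The description of $\f q\cap\bar{\f q}$ follows
from $P\cap\bar P=0$. A simple root of $\f l$ is not a sum of two positive roots,
so it is a root of $P$. \qed

We identify $\HH\otimes\C$ with the $2\times2$ complex matrices, so that
quaternionic conjugation becomes the adjugate. For $0\ne\eta\in\C^2$ the real
isomorphism $\HH\to\C^2$, $a\mapsto a\eta$, defines a complex structure on
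$\HH$. These complex structures are exactly the right multiplications by unit
imaginary quaternions.

\section{The classification: statement and examples}\label{examples}

\begin{theo}\label{main}
A simply connected irreducible symmetric space of compact or non-compact type
has a non-empty open subset with a hyper-Hermitian structure if and only if it
is homothetic to one of the following spaces ($n,p,q,k\ge1$):
$$\begin{array}{ll}
S^{4n}, & \R H^{4n},\\
Sp(p+q)/Sp(p)\times Sp(q),\qquad & Sp(p,q)/Sp(p)\times Sp(q),\\
\OO P^2, & \OO H^2,\\
SU(2k+1), & SL(2k+1,\C)/SU(2k+1),\\
SU(8k+2)/Sp(4k+1), & SL(4k+1,\HH)/Sp(4k+1).
\end{array}$$
Each space in the right-hand column has a globally defined hyper-Hermitian
structure.
\end{theo}

A locally symmetric quaternionic K\"ahler manifold of non-zero scalar curvature
is locally a Wolf space or the dual of one. The only Wolf spaces in the list are
the $\HH P^n$, so we obtain

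\begin{cor}
A locally symmetric quaternionic K\"ahler manifold of non-zero scalar curvature
which admits a hyper-Hermitian structure, compatible with its quaternionic
structure or not, is locally homothetic to $\HH P^n$ or $\HH H^n$.
\end{cor}

\noindent{\bf Remark 1} The product $S^2\times\R H^2$, with curvatures $\pm1$, is
conformally flat and hence locally hyper-Hermitian, although neither factor is.

\vspace{3mm}
The rest of this section proves the existence statements. Global existence on
$\OO H^2$ will also follow from Proposition~\ref{noncompact}.

\head{Example 1} The sphere $S^{4n}$ minus a point and the space $\R H^{4n}$ are
conformal to open subsets of $\HH^n$, so they are hyper-Hermitian.

\head{Example 2} Put $\epsilon=1$ for the quaternionic Grassmannian and
$\epsilon=-1$ for its dual. The graph coordinate $x$ is a quaternionic $q\times
p$ matrix, and it is global when $\epsilon=-1$. Let $u=u(x)$ be the upper
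triangular matrix with positive diagonal such that $u^*(1+\epsilon x^*x)u=1$. The
metric is
$$g=\bigl|(1+\epsilon xx^*)^{-1/2}\,dx\;u\bigr|^2 .$$
So right multiplication on the entries of $dx\,u$ defines an orthogonal almost
hypercomplex structure. We check that the structure corresponding to
$\eta\in\C^2$ is integrable.

Choose $\eta'$ with $\det(\eta,\eta')=1$. As $u$ is triangular, the subspace
$u(\C^p\otimes\eta)$ of $\C^p\otimes\C^2$ has a unique basis of the form
$$\lambda_j=e_j\otimes\eta+\sum_{i<j}c_{ij}\,e_i\otimes\eta'.$$
The $2pq$ components of the $dx\,\lambda_j$ form a basis of the $(1,0)$-forms.
Let $\omega_0$ denote the standard symplectic forms on $\C^p\otimes\C^2$ and
$\C^q\otimes\C^2$, and put $w_j=x\lambda_j$. Since $\C^p\otimes\eta$ is
isotropic, the equation defining $u$ gives
$\omega_0(\lambda_i,\lambda_j)+\epsilon\,\omega_0(w_i,w_j)=0$, that is,
$$c_{ij}=-\epsilon\,\omega_0(w_i,w_j),\qquad i<j.$$
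Hence the components of $dx\,\lambda_j=dw_j-x\,d\lambda_j$ lie in the span of the
$2pq$ components of $dw_1,\dots,dw_p$. The components of the $w_j$ are therefore
local holomorphic coordinates.

\head{Example 3} Let $M$ be $\OO P^2$ or $\OO H^2$. The Cayley lines through a
point $o$ exhibit $T_oM\setminus\{0\}$ as the complement of the zero section in a
half-spinor bundle $\Sigma$ over $S^8$. In geodesic polar coordinates the metric
is
$$dr^2+\tfrac14s(2r)^2g_{\rm vert}+s(r)^2g_{\rm hor},\qquad s=\sin\ \mbox{or}\ \sinh,$$
where $g_{\rm vert}+g_{\rm hor}$ is the round metric of $S^{15}$, split by the
spin connection of $\Sigma$. After replacing $r$ by $\tan r$ or $\tanh r$, the
metric is conformal to the Euclidean one on the fibres, and to that of $S^8$ on
the horizontal spaces.

Take a local hyper-Hermitian structure on $S^8$, and let $J$ be one of its
complex structures. The eigenvalues of $J\in\f{so}(8)$ in one of the two
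half-spin representations $\rho$ are $\pm i$. By choosing the orientation of the
hyper-Hermitian structure we can assume that this is the representation defining
$\Sigma$. Thus $\rho(I_1),\rho(I_2),\rho(I_3)$ satisfy the quaternionic
identities. Using $I_a$ horizontally and $\rho(I_a)$ vertically, we obtain an
orthogonal almost hypercomplex structure on an open subset of $M$.

Let $X,Y\in T^{0,1}S^8$, and let $v$ be a section of the $(-i)$-eigenbundle
$\Sigma^{0,1}$ of $\rho(J)$. In a frame in which $J$ is constant, the connection
form evaluated on $X$ preserves $T^{0,1}$. So it lies in the sum of the
eigenspaces of ${\rm ad}\,J$ for $0$ and $-2i$, and therefore
$\nabla_Xv\in\Sigma^{0,1}$. The curvature $R(X,Y)$ is a multiple of $X\wedge Y$
and lies in the $(-2i)$-eigenspace, so it maps $\Sigma^\C$ into $\Sigma^{0,1}$.
For horizontal and vertical lifts we have
$$[X^h,v^{\rm vert}]=(\nabla_Xv)^{\rm vert},\qquad
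[X^h,Y^h]_w=[X,Y]^h_w-(R(X,Y)w)^{\rm vert},\quad w\in\Sigma,$$
and vertical lifts commute. Hence the structure is integrable.

\head{Example 4} We recall the structure on $SU(2k+1)$ from \cite{SSTV,J}. Write
$\C^{2k+1}=\C^2\oplus\dots\oplus\C^2\oplus\C$. Let $\f s_j\cong{\rm Im}\,\HH$ be
the copy of $\f{su}(2)$ acting on the $j$th summand, and let $\f f_j$ consist of
the off-diagonal blocks linking this summand with the later ones. Choose an
orthogonal basis $b_1,\dots,b_k$ of the block scalar matrices in $\f{su}(2k+1)$,
each of the same length as the unit quaternions in $\f s_j$. Then
$$\f{su}(2k+1)=\bigoplus_j(\R b_j\oplus\f s_j)\oplus\bigoplus_j\f f_j .$$
A unit imaginary quaternion $e$ acts on $\R b_j\oplus\f s_j\cong\HH$ by left
multiplication, and on $\f f_j$ by the adjoint action of its copy
$e^{(j)}\in\f s_j$. This is an orthogonal complex structure. Order the roots of
the Cartan subalgebra spanned by the $b_j$ and $e^{(j)}$ lexicographically by
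their values on $ie^{(1)},\dots,ie^{(k)}$. Then the $(0,1)$-space $P$ lies between
the resulting Borel subalgebra $\f b$ and $[\f b,\f b]$. So $P$ is an ideal of
$\f b$, and the left-invariant structure is integrable.

Now let $M=SL(2k+1,\C)/SU(2k+1)$, with the same triple on $\f m=i\,\f{su}(2k+1)$.
The horospherical decomposition for the block triangular subgroup is $M\cong
N\times(\R H^3\times\R)^k$. Here $N$ is the block unipotent group, and the $j$th
factor $\R H^3\times\R$ has tangent space $i(\R b_j\oplus\f s_j)$. This factor is
simply connected and conformally flat, so it has hyper-Hermitian structures of
either orientation. The group $SO(3)$ acts simply transitively on the orthogonal
quaternionic triples of a given orientation on $\R\oplus\R^3$. Hence there is a
section
$$l_j:\R H^3\times\R\longrightarrow SL(2,\C)\times\exp(i\R b_j)$$
in which the constant triple on $i(\R b_j\oplus\f s_j)$ is integrable.

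Consider the global section $s=n\,l_1\cdots l_k$, $n\in N$, of $G\to M$. The forms
$\theta$ and $\omega$ are the Hermitian and skew-Hermitian parts of $s^{-1}ds$.
Splitting matrices into their block diagonal, upper and lower parts, we get
$$\theta=\theta_0+\theta_++\theta_-,\qquad\omega=\omega_0+\theta_+-\theta_-,$$
where $\omega_0+\theta_0=\sum l_j^{-1}dl_j$. The space $P$ is the sum of its three
parts. So if $\theta(X)\in P$, then $\theta_0(X)\in P$ and $\theta_\pm(X)\in
P\subset\f b$. By the choice of $l_j$, the $\f s_j^\C$-component of $\omega_0(X)$
preserves $P\cap(\R b_j\oplus\f s_j)^\C$, which means that it lies in $\f b$. Thus
$\omega(X)\in\f b$, and (\ref{crit}) holds.

\head{Example 5} Let $m=4k+1$. The space $SL(m,\HH)/Sp(m)$ is the group $AN$ of
upper triangular quaternionic matrices with positive diagonal of product one,
with a left-invariant metric. Take any orthogonal linear hypercomplex structure
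on $\f a\cong\R^{4k}$, and left multiplication on each entry of $\f n$. The
$(0,1)$-space of one of these complex structures in $\f n^\C$ consists of the
matrices all of whose entries have image in a fixed line $\C\eta$. It is closed
under products and stable under $\f a$, so the structure is integrable.

The regular set of $SU(2m)/Sp(m)$ is locally a product $\f a\times
Sp(m)/Sp(1)^m$, with metric
$$|da|^2+\sum_{i>j}f_{ij}(a)\,|\omega_{ij}|^2,\qquad
\omega=\kappa^{-1}d\kappa,\quad\kappa\in Sp(m),$$
for positive functions $f_{ij}$. Choose the local section of $Sp(m)\to
Sp(m)/Sp(1)^m$ on which the first row $(x_1,\dots,x_m)$ of $\kappa$ is real and
positive. The $\omega_{ij}$ with $i>j$ form a quaternionic coframe on it, and we
let the quaternions act on this coframe by right multiplication.

Let $X$ be of type $(0,1)$ for the structure corresponding to $\eta$, that is,
$\omega_{ij}(X)\eta=0$ for $i>j$. For $i<j$ the matrix $\omega_{ij}(X)$ is minus
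the adjugate of $\omega_{ji}(X)$, so its image lies in $\C\eta$. Since
$dx_j=\sum_ix_i\omega_{ij}$ is a scalar, also $\omega_{jj}(X)\eta\in\C\eta$. Thus
$X$ is of type $(0,1)$ if and only if $\omega(X)$ preserves each of the subspaces
${\rm span}\{e_1\otimes\eta,\dots,e_j\otimes\eta\}$. These conditions define a
subalgebra of $\f{sp}(m)^\C$, so integrability follows from the Maurer--Cartan
equation. The product with a constant structure on $\f a$ is hyper-Hermitian.
(For warped product constructions of orthogonal complex structures, compare
\cite{BSV}.)

\section{Non-inner symmetric spaces}\label{outer}

\begin{prop}\label{noninner}
If $M$ is not inner and is locally hyper-Hermitian, then $M$ or its dual is
$SU(2k+1)$ or $SU(8k+2)/Sp(4k+1)$.
\end{prop}

\pf We obtain an orthogonal quaternionic triple on $\f m$ all of whose complex
structures are admissible. This condition is the same for $M$ and its dual, so
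assume that $M$ is compact. The non-inner spaces are the simple groups,
$SU(m)/SO(m)$ with $m\ge3$, $SU(2m)/Sp(m)$, the real Grassmannians of odd
dimension, and two quotients of $E_6$ of dimensions $42$ and $26$. The dimension
of $SU(2m)/Sp(m)$ is $(m-1)(2m+1)$. Since $4$ divides $\dim M$, only the groups
and $SU(m)/SO(m)$ need discussion.

Let $M$ be a group, and identify $\f m$ with $\f k$. By Lemma~\ref{borel}, an
admissible $P$ is stable under a Borel subalgebra $\f b$. If $P$ contained a
negative root vector $e_{-\alpha}$, it would also contain $({\rm
ad}\,e_\alpha)^2e_{-\alpha}$, a non-zero multiple of $e_\alpha$, and would not be
isotropic. So $[\f b,\f b]\subset P\subset\f b$, and $P$ is a subalgebra. Hence
the triple defines a left-invariant hypercomplex structure on $M$. By \cite{DT},
the only compact simple groups with such a structure are the $SU(2k+1)$.

Let $M=SU(m)/SO(m)$, and consider the circle $J_t=\cos t\,I_1+\sin t\,I_2$. By
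Lemma~\ref{borel} we can write $J_t=\kappa_tJ'_t\kappa_t^{-1}$, where $\kappa_t\in
K$ and $J'_t$ commutes with a fixed maximal torus. The choice can be made
semialgebraically, and hence smoothly on some interval. By (\ref{split}), $J'_t$
is then constant on $\f m_0^\perp$. Fix $t$ in this interval and conjugate so
that $\kappa_t=1$. For $J=J_t$ we have $\dot J=[{\rm ad}\,A,J]$ on
$\f m_0^\perp$, with $A\in\f k$. Since $\dot J$ is an orthogonal complex structure
anticommuting with $J$, the form $\psi=B(\dot J\cdot,\cdot)$ is symplectic on $P$,
and
\begin{equation}\label{psi}
\psi(X,Y)=-2i\,B(A,[X,Y]),\qquad X,Y\in P_1 .
\end{equation}

Put $k=\lfloor m/2\rfloor$. We have $\f m^\C=S^2_0\C^m$. Let $v_{\pm1},\dots,
v_{\pm k}$, and $v_0$ if $m$ is odd, be weight vectors in $\C^m$, with $v_{\pm
j}$ of weight $\pm\varepsilon_j$. Label them so that $v_j^2\in P$ for $j>0$, and
put $L={\rm span}\{v_1,\dots,v_k\}$. The Borel subalgebra preserving $P$ contains
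a root vector for one of $\pm(\varepsilon_i-\varepsilon_j)$. Applying it to
$v_j^2$ or $v_i^2$ shows that $S^2L\subset P_1$. If $m$ is odd, then also
$v_jv_0\in P_1$ for $j>0$. Indeed, otherwise $v_{-j}v_0\in P_1$, and we obtain
$v_jv_0$ either from $v_j^2$ by a root vector for $-\varepsilon_j$, or from
$v_{-j}v_0$ by the square of a root vector for $\varepsilon_j$.

As $L$ is isotropic and orthogonal to $v_0$, the matrices in $S^2L$ commute with
those in $S^2L+Lv_0$, where the last term is omitted for even $m$. By (\ref{psi})
these two subspaces are $\psi$-orthogonal, so the sum of their dimensions is at
most $\dim P=\frac14(m-1)(m+2)$. This says
$$k^2+k\le k^2+\tfrac12(k-1)\quad(m=2k),\qquad
k^2+2k\le k^2+\tfrac32k\quad(m=2k+1),$$
and both inequalities are false. \qed

\section{Inner symmetric spaces}\label{inner}

In this section $M$ is inner of dimension $4n$, and a hyper-Hermitian structure
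is given on a connected open subset $U$. Its complex structures form a sphere
$J_\zeta$, $\zeta\in\C P^1$. We choose the parameter so that $T^{0,1}_\zeta$
depends holomorphically on $\zeta$, with $J_0=I_1$ and $J_\infty=-I_1$.

All the $J_\zeta(x)$ are admissible, so by connectedness they lie in a single
$G$-orbit of complex structures on the tangent spaces of $M$. Fix a point $o$ of
this orbit over the origin, and let $Q\subset G^\C$ be the parabolic subgroup
given by Lemma~\ref{parab}. The orbit is then the open subset $D=G/H$ of the flag
manifold $Z=G^\C/Q$, where $H=G\cap Q=K\cap Q$ is connected. Let $\pi:D\to M$ be
the projection. Its fibre $F=K\cdot o=K^\C\cdot o$ is a compact complex
submanifold of codimension $2n$. We regard $M$ as a totally real submanifold of
$M^\C=G^\C/K^\C$, and put $F_z=gF$ for $z=gK^\C$.

The points of $Z$ are parabolic subalgebras. Since $-o\in F$, conjugation with
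respect to $\f g$ defines an antiholomorphic involution $\sigma$ of $Z$. On $D$
it is the map $J\mapsto-J$.

\begin{prop}\label{ext}
i) The Zariski closure $\mathcal V$ of $\{(J_\zeta(x),\zeta):x\in U,\ \zeta\in\C
P^1\}$ in $Z\times\C P^1$ is irreducible of dimension $2n+1$.

ii) There is a closed real analytic subset $S\subset M$ of codimension at least
$3$ such that the structure on $U\setminus S$ extends to a real analytic
hyper-Hermitian structure on $M\setminus S$. For the extension we still have
$J_\zeta(x)\in D$ and $(J_\zeta(x),\zeta)\in\mathcal V$.
\end{prop}

\pf i) The twistor space $U\times\C P^1$ is a complex manifold in which the lines
$\{x\}\times\C P^1$ have normal bundle $\mathcal N=\mathcal O(1)^{2n}$ \cite{S2}.
Let $s$ be a local lift to $G$ of the map $(x,\zeta)\mapsto J_\zeta(x)$. By
(\ref{crit}) and the holomorphic dependence on $\zeta$, the form $s^{-1}ds$ takes
$(0,1)$-vectors into $P+\f k_P=\f q$. Hence
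$(x,\zeta)\mapsto(J_\zeta(x),\zeta)$ is a holomorphic embedding. It follows that
$\mathcal V$ is irreducible of dimension at least $2n+1$.

For the opposite inequality we use the classical count of sections along a curve
with ample normal bundle (cf.\ \cite{Ha}). Let $\mathcal L$ be very ample on
$Z\times\C P^1$, of degree $d$ on a twistor line. Sections of $\mathcal L^k$ on
$\mathcal V$ restrict injectively to the twistor space. Filtering them by their
order of vanishing along the line gives
$$h^0(\mathcal V,\mathcal L^k)\le\sum_{j=0}^{kd}h^0\bigl(\C P^1,S^j\mathcal
N^*\otimes\mathcal O(kd)\bigr)=O(k^{2n+1}).$$

ii) The singular set of $\mathcal V$ contains only finitely many irreducible
subvarieties of dimension $2n$. After rotating the triple, we may assume that
none of them lies over the parameter values of $I_1$ and $I_2$. Let $V\subset Z$
be the Zariski closure of $I_1(U)$. It is irreducible of dimension $2n$, and
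$\mathcal V$ is smooth at the general point of $V\times\{0\}$. We extend $I_1$ in
four steps.

{\it Step 1. A general pair in $V\times\sigma V$ is joined by a curve in
$\mathcal V$.}

The orbit $\Omega=G^\C\cdot(o,\sigma o)$ is open in $Z\times Z$, and its
stabilizer is the Levi subgroup $H^\C\subset K^\C$. So there is an equivariant
morphism $\Psi:\Omega\to M^\C$. Its fibre over $z$ is open in $F_z\times F_z$, and
$\Psi(y,\sigma y)=\pi(y)$ for $y\in D$. The variety $W=\Omega\cap(V\times\sigma
V)$ is irreducible of dimension $4n$. If $y$ runs over any non-empty open subset
of $V_{\rm reg}\cap D$, the pairs $(y,\sigma y)$ form a totally real submanifold
of maximal dimension, and so are Zariski dense in $W$.

For $(y,y')\in W$ and $z=\Psi(y,y')$ consider the following conditions.

(a) $\mathcal V$ is smooth at $(y,0)$, and $V$ is smooth and transverse to $F_z$
at $y$.

(b) There is a holomorphic map $c:\C P^1\to F_z$, of the same degree as the maps
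$\zeta\mapsto J_\zeta(x)$, with graph in $\mathcal V$ and with $c(0)=y$,
$c(\infty)=y'$.

\noindent Both conditions are constructible. They hold at $(I_1(x),-I_1(x))$ for
$x$ in a non-empty open subset of $U$. Hence they hold on a non-empty Zariski
open subset $W^\circ\subset W$.

By (a), $\mathcal V$ is transverse to $F_z\times\C P^1$ at $(y,0)$, so near this
point the intersection is a smooth curve. Thus $c$ is determined by $z$ and $y$,
and
\begin{equation}\label{unique}
(y,y'),(y,y'')\in W^\circ,\quad\Psi(y,y')=\Psi(y,y'')\quad\Longrightarrow\quad y'=y''.
\end{equation}

{\it Step 2. The sheets of $V$ over $M$ are uniformly separated.}

Since $\dim(W\setminus W^\circ)<\dim M^\C$, there is a dense open subset
$M_1\subset M$ disjoint from $\Psi(W\setminus W^\circ)$. For $x\in M_1$ the
intersection $V\cap F_x$ is transverse, by (a) applied to the pairs $(y,\sigma
y)$. Give the fibres $F_x$, $x\in M$, a $G$-invariant family of metrics. By
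compactness there is $\delta>0$, independent of $x$, such that $(y_1,\sigma
y_2)\in\Psi^{-1}(x)$ whenever $y_1,y_2\in F_x$ are at distance less than
$\delta$. If moreover $x\in M_1$ and $y_1,y_2\in V$, then (\ref{unique}) applies
to $(y_1,\sigma y_1)$ and $(y_1,\sigma y_2)$ and gives $y_1=y_2$. So for $x\in
M_1$, distinct points of $V\cap F_x$ are at distance at least $\delta$.

{\it Step 3. The exceptional set.}

The set $S_1=\{x\in M:\dim V\cap F_x>0\}$ is the intersection of $M$ with a closed
subvariety of $M^\C$. The real analytic set
$$E=\{y\in V\cap D:(y,\sigma y)\notin W^\circ\}$$
has no interior in $V_{\rm reg}\cap D$, by the density statement in Step~1. So its
real dimension is at most $4n-1$. By (a), $E$ contains all positive-dimensional
components of each $V\cap F_x$. Thus the fibres of the proper map $\pi:E\to M$
over $S_1$ have real dimension at least $2$, and $\dim S_1\le4n-3$. In
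particular, $M\setminus S_1$ is connected and simply connected, and $U\setminus
S_1$ is connected.

{\it Step 4. There is no branching outside $S_1$.}

Let $x\in M\setminus S_1$ and $y\in V\cap F_x$, and let $\mu\ge1$ be the
intersection multiplicity at $y$. By conservation of number, for $x'\in M_1$
tending to $x$ the set $V\cap F_{x'}$ has $\mu$ distinct points tending to $y$.
Step~2 gives $\mu=1$, so $V$ is smooth and transverse to $F_x$ at $y$
\cite[\S\S8.2, 10.2]{F}. Hence $\pi:V\cap D\to M$ is a proper local analytic
diffeomorphism over $M\setminus S_1$, and therefore a trivial covering. One of its
sheets extends $I_1|_{U\setminus S_1}$.

In the same way $I_2$ extends to the complement of a set $S_2$. Put $S=S_1\cup
S_2$ and $I_3=I_1I_2$. The quaternionic identities, integrability and the
equations of $\mathcal V$ persist on the connected set $M\setminus S$ by
analyticity. Each $J_\zeta(x)$ is then admissible, and it lies in $D$ by
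connectedness. \qed

\begin{prop}\label{compact}
If $M$ is compact, then it is $S^{4n}$, a quaternionic Grassmannian or $\OO P^2$.
\end{prop}

\pf Here $D=Z$. Since $S$ has codimension at least $3$, every class in
$\pi_2(M)$ is represented by a map $u:S^2\to M\setminus S$. Its lift $I_1\circ u$
is homotopic in $Z$ to $\sigma\circ I_1\circ u$, through $(\cos t\,I_1+\sin
t\,I_2)\circ u$. So the $\sigma$-invariant classes in $\pi_2(Z)$ map onto
$\pi_2(M)$.

Let $\Lambda\supset\Lambda_K\supset\Lambda_H$ be the coroot lattices of $G$, $K$,
$H$. As $G$ is simply connected,
$$\pi_2(Z)=\Lambda/\Lambda_H,\qquad\pi_2(M)=\Lambda/\Lambda_K .$$
The first group is free on the coroots $\alpha^\vee$ of the simple roots not
belonging to $H$. We have $\sigma(gH)=g\kappa H$ for an element $\kappa\in K$
which normalizes $H$ and takes $\f q$ to the opposite parabolic subalgebra
$\bar{\f q}$. Multiplying $\kappa$ by an element of $H$, we may assume that it
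represents the longest element $w_0$ of the Weyl group of $G$. Hence $\sigma$
acts by $\alpha^\vee\mapsto-(\alpha^*)^\vee$, where $\alpha^*=-w_0\alpha$. An
invariant class $\sum c_\alpha\alpha^\vee$ therefore satisfies
$c_{\alpha^*}=-c_\alpha$.

Suppose that all roots have the same length. The map which sends the coroots of
non-compact roots to $1$ and the other coroots to $0$ then extends to a non-zero
homomorphism $\Lambda/\Lambda_K\to\mathbb Z_2$. By Lemma~\ref{parab}, its value on
an invariant class is $\sum c_\alpha=0$. This contradicts the surjectivity above.

So there are two root lengths, and $w_0=-1$. Then all invariant classes vanish,
and $\pi_2(M)=0$. Among the symmetric quotients of the groups of types $B$, $C$,
$F_4$ and $G_2$, this leaves the even-dimensional spheres, the quaternionic
Grassmannians and $\OO P^2$. \qed

\noindent{\bf Remark 2} For a compatible structure on a Wolf space, this
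obstruction is the Marchiafava--Romani class, which among these spaces vanishes
only for $\HH P^n$ \cite{S}.

\vspace{3mm}
The next proof uses orbits of the Iwasawa group which are transverse to $F$. Such
orbits appear as the Schubert slices of Huckleberry and Wolf \cite{HW}.

\begin{prop}\label{noncompact}
If $M$ is non-compact, then it is $\R H^{4n}$, $Sp(p,q)/Sp(p)\times Sp(q)$ or $\OO
H^2$, and it has a global hyper-Hermitian structure.
\end{prop}

\pf Let $G=KAN$ be an Iwasawa decomposition and $\f r=(\f a+\f n)^\C$. Let $C$ be
the identity component of the centralizer of $\f a$ in $K$. For $y\in Z$, let
$\f q_y$ be its isotropy algebra and $\f r\cdot y$ the tangent space to its
$\f r$-orbit. Put
$$\mathcal J=\{y\in F:\dim\f r\cdot y\le2n\}.$$

{\it Step 1. $\mathcal J$ contains the sphere of an orthogonal quaternionic
triple on $\f m$.}

Consider the points $x\in M$ for which $\mathcal V$ contains the graph
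$\{(J_\zeta,\zeta)\}$ of the sphere of some triple on $T_xM$, with all
$J_\zeta\in F_x$. They form a closed set, because the triples at a point form a
compact set. By Proposition~\ref{ext} this set contains $M\setminus S$, so it is
all of $M$. Thus every $G$-translate of $\mathcal V$ contains such a graph in
$F\times\C P^1$. By compactness, so does the support of any limit of translates
in the Chow variety of $Z\times\C P^1$.

The closure of the $AN$-orbit of $\mathcal V$ in the Chow variety contains a fixed
point $\mathcal V_\infty$, by the real form of Borel's fixed point theorem
\cite{V}. Indeed, embed the Chow variety equivariantly in the projective space of
a representation of $G^\C$. Each element of $\f a+\f n$ has real eigenvalues
there, so each trajectory of its flow converges to a fixed point. Apply this
successively along a complete flag of ideals of $\f a+\f n$.

Let $\{(J_\zeta,\zeta)\}$ now denote a graph as above in $\mathcal V_\infty$. This
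cycle has dimension $2n+1$ and is invariant under $\f r$. All but finitely many
of its fibres over $\C P^1$ have dimension at most $2n$. So $J_\zeta\in\mathcal J$
for almost all $\zeta$, and hence for all $\zeta$, since $\mathcal J$ is closed.

{\it Step 2. $\mathcal J$ is a finite union of $C$-orbits, and each of its points
is fixed by a maximal torus of $C$.}

Since $\f g^\C=\f k^\C\oplus\f r$ and $F$ has codimension $2n$,
\begin{equation}\label{direct}
T_yZ=T_yF\oplus\f r\cdot y,\qquad y\in\mathcal J .
\end{equation}
The subalgebra $\f p=\f c^\C\oplus\f r$ is parabolic, so the image of $\f
q_y\cap\f p$ in $\f p/\f r=\f c^\C$ is parabolic. By (\ref{direct}) this image is
$\f q_y\cap\f c^\C$. Hence $y$ is fixed by a maximal torus of $C$, and $C^\C\cdot
y=C\cdot y$.

The parabolic subgroup with Lie algebra $\f p$ has finitely many orbits $O$ on
$Z$, and $\dim\f r\cdot y$ is constant on each of them. So $\mathcal J$ is a
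finite union of varieties $O\cap F$. By (\ref{direct}) each of these is a
transverse intersection with tangent spaces $\f c^\C\cdot y$. The $C^\C$-orbits
are therefore open in it, and there are finitely many of them.

{\it Step 3. A dimension count.}

The sphere of Step~1 is connected, so it lies in one $C$-orbit. Thus $J=J_0$
satisfies $cJc^{-1}=-J$ for some $c\in C$, and $J$ commutes with a maximal torus
$T_C$ of $C$. Write $\f m=\f a\oplus\bigoplus\f m_\alpha$, the sum being over the
positive restricted roots. Let $r=\dim\f a$, let $a$ be the number of these roots
of multiplicity one, and let $b$ be the number with odd multiplicity greater
than one.

The roots of $(\f a+\f t_C)^\C$ which restrict to $\alpha$ come in conjugate
pairs, except for at most one root vanishing on $\f t_C$. So the subspace $\f
m'\subset\f m$ fixed by $T_C$ has dimension $r+a+b$, and it is $J$-invariant. The
connected compact group $C$ acts trivially on the sum $\f m''$ of $\f a$ and the
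one-dimensional $\f m_\alpha$. Hence $c$ acts by $1$ on $\f m''$ and by $-1$ on
$J\f m''$. Both subspaces lie in $\f m'$, so $2(r+a)\le r+a+b$, that is,
$$r+a\le b.$$
By the table of multiplicities \cite[Ch.~X, Table~VI]{He}, we always have $b\le
r$. Indeed, odd multiplicities greater than one occur only for the roots
$\varepsilon_j$ of $\f{so}(p,q)$, the roots $2\varepsilon_j$ of $\f{sp}(p,q)$ and
the long root of $\OO H^2$. So $a=0$. By the same table, the inner spaces with
$a=0$ are $\R H^{2k}$ with $k\ge2$, $Sp(p,q)/Sp(p)\times Sp(q)$ and $\OO H^2$.

Finally, for $y\in\mathcal J$ the subalgebra $\f r\cap\f q_y$ has dimension $2n$.
So it projects isomorphically onto the $(0,1)$-space of $y$ in $\f m^\C$. Hence
the triple of Step~1 defines an integrable left-invariant structure on $AN\cong
M$. \qed

Propositions~\ref{noninner}, \ref{compact} and \ref{noncompact}, together with
Examples 1--5, prove Theorem~\ref{main}.

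\section{HHqK manifolds with curvature of constant length}

We now return to compatible structures and drop the assumption of symmetry. As in
\cite{A}, a quaternionic K\"ahler manifold of dimension four is understood to be
self-dual Einstein.

\begin{theo}\label{norm}
A hHqK manifold whose curvature tensor has constant length is locally homothetic
to $\HH P^n$ or $\HH H^n$, and its Lee form is closed. In particular, this holds
for every locally homogeneous hHqK manifold.
\end{theo}

\pf We use the notation and normalizations of \cite{A}. The curvature is the
orthogonal sum $\frac14\nu R_0+R'$, where $\nu\ne0$ is the reduced scalar
curvature and $R_0$ is the parallel curvature tensor of type $\HH P^n$. So $|R'|$
is constant. Let $\varphi$ be the Lee form, $\xi$ its dual vector field,
$h=|\varphi|^2$ and $\Phi=\frac12d\varphi$. The skew endomorphism $\hat\Phi$
corresponding to $\Phi$ commutes with $I_1,I_2,I_3$.

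The form $\varphi$ does not vanish on any open set, since $\nu\neq0$. We work
where $\varphi\ne0$, and let $p$ be the orthogonal projection onto the
quaternionic line spanned by $\xi$. For an endomorphism $L$ and a covariant
tensor $\Theta$, let $L*\Theta$ be the sum of the tensors obtained by inserting
$L$ in one argument of $\Theta$. Propositions 3.4 and 3.5 of \cite{A} give
\begin{eqnarray*}
\nabla_\xi\xi&=&-\tfrac12(h+\nu)\xi+\hat\Phi\xi,\\
\nabla_\xi\Phi&=&-h\Phi-\tfrac h2\,p*\Phi,\\
\nabla_\xi R'&=&\nu R'-\tfrac h2\,p*R'-\hat\Phi*R'+\mathcal A .
\end{eqnarray*}
Here $\mathcal A$, called $A_3$ in \cite{A}, is a universal linear combination of
tensors obtained from $\Phi\otimes\Phi$ by permuting the arguments and applying
the $I_a$ to them. It is invariantly defined and vanishes only if $\Phi=0$.

Along an integral curve of $\xi$, with parameter $t$, consider the connection
$\mathcal DX=\nabla_\xi X-\hat\Phi X$. It preserves the metric and the
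quaternionic structure. By the first equation, $p$ is $\mathcal D$-parallel and
$\dot h=-h(h+\nu)$. Let $\Theta_k$ be the component of $\Theta$ with exactly $k$
arguments in the image of $p$, so that $p*\Theta_k=k\Theta_k$. Since
$\hat\Phi*\Phi=0$, the other two equations give
$$\mathcal D\mathcal A_k=-\bigl(2+\tfrac k2\bigr)h\,\mathcal A_k,\qquad
\mathcal DR'_k=\bigl(\nu-\tfrac k2h\bigr)R'_k+\mathcal A_k,\qquad0\le k\le4.$$

Suppose first that $v=h+\nu$ is non-zero on the curve. Then $h$ is not constant,
$\dot v=-hv$, and the solution is
$$\mathcal A_k=|v|^{2+k/2}B_k,\qquad R'_k=|v|^{k/2}\,v\,(h^{-1}C_k-B_k),$$
with $\mathcal D$-parallel tensors $B_k$, $C_k$. Hence
$$|R'|^2=\sum_{k=0}^4|h+\nu|^{k+2}\,\bigl|h^{-1}C_k-B_k\bigr|^2 .$$
As the sign of $v$ is constant, this is a rational function of $h$ which vanishes
at $h=-\nu$. Being constant on an interval, it is zero.

Otherwise $h\equiv-\nu$ on the curve, and
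$$R'_k=e^{(1+k/2)\nu t}\bigl(C_k+e^{\nu t}B_k\bigr)$$
with $\mathcal D$-parallel $B_k$, $C_k$. Now $|R'|^2$ is a polynomial in $e^{\nu
t}$ without constant term, so again it is zero.

Thus $R'=0$. The equation for $\nabla_\xi R'$ then gives $\mathcal A=0$, and
therefore $d\varphi=0$. \qed

\end{document}
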